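# Real Histories in the Crowded Minority Game for Patients

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We analyze the minority game for general and reserved patients when the public information is the real record of the last $m$ days. The payoff is linear and the learning rate is any finite number. For every fraction of reserved patients, and throughout the crowded phase, we prove that the Gibbs state known from the game with random information is also stationary under real histories as the number of patients tends to infinity. In this state the two games have exactly the same global efficiency, and the attendance is Gaussian. The proof uses a fluctuation inequality that charges the memory for the information it holds. Convergence to this state from zero scores is not proved.

---

The minority game [1,2] is a standard model of competition for a limited resource. Most of its theory rests on Cavagna's proposal [3] to replace the record of past outcomes by a random string. For that game the replica method locates a transition between a crowded phase and a predictable phase [4], also when some agents have a fixed strategy [5]. In the crowded phase, Marsili and Challet [6] derived a Gibbs distribution for the scores and a self-consistent equation for the volatility. They used a diffusion approximation and a closure that they left unproved (see also [7]).

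Whether real histories give the same volatility in this phase has been disputed. Challet and Marsili [8] argued that they do, from simulations and from the uniform frequency of the histories. Coolen [9] obtained exact dynamical equations for real histories, but had to approximate the volatility. Ho et al. [10] found a discrepancy in simulations of the original game with step-function payoff.

Kim, Yoon and Yum [11] applied the game to a department of pediatric cardiology. They evaluated the global efficiency numerically for 157 patients, and found the best value with 20% reserved patients. In this paper we determine the stationary efficiency with real histories exactly, in the limit of many patients, for linear payoff and any reserved fraction in the crowded phase. The value is the one that [6] predicts for random histories. The new result is the proof that real histories preserve it, at a fixed ratio $2^m/N$ and a fixed learning rate.

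In our model there are $N$ patients, with $N$ odd, and $P=2^m$ histories. A table assigns an action $\pm1$ (to go or not to go) to each history. All table entries are independent fair signs. Each general patient $i\le n$ has two tables $a_{i,+}$ and $a_{i,-}$. Each reserved patient $i>n$ has one table $a_i$, like the producers of [5]. We let $m\to\infty$ with $P/N\to\alpha$ and $1-n/N\to k$.

In round $t$ all patients see the history $\mu_t$, and $A(t)$ is the sum of their actions. The general patients choose their tables independently, by the rule of [6,12]:

$$\mathrm{Prob}\{s_i(t)=s\}\propto e^{\Gamma U_{i,s}(t)},\qquad U_{i,s}(t+1)=U_{i,s}(t)-a_{i,s}^{\mu_t}A(t)/P. \tag{1}$$

Here $\Gamma$ is the learning rate. With *real* histories, $\mu_{t+1}$ is obtained from $\mu_t$ by dropping its oldest sign and appending $\mathrm{sgn}\,A(t)$. With *random* histories, it is drawn independently and uniformly.

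The global efficiency over $R$ rounds is $\sigma^2/N$, where

$$\sigma^2=\frac1R\sum_{t<R}A(t)^2. \tag{2}$$

The number of visitors is $(N+A)/2$, so its standard deviation is $\sigma/2$.

We treat together the two cases of [11]: only general patients ($k=0$), and both general and reserved patients ($k>0$). The crowded phase is $\alpha<\alpha_c(k)$, where, with $z$ a standard normal variable,

$$\alpha_c(k)=\max_{\ell\ge0}\Big\{(1-k)\big[1-E(|z|-\ell)_+^2\big]-(1+k)\ell^2\Big\}. \tag{3}$$

This is the critical line of [4,5]. It gives $\alpha_c(0)\approx0.337$ and $\alpha_c(0.2)\approx0.21$.

The scores that can be reached from zero have the form $\Gamma U_{i,s}=a_{i,s}\cdot\theta/\sqrt P$ with $\theta\in\mathbb R^P$. In these coordinates the score equation is

$$\theta_{t+1}=\theta_t-\Gamma x_t e_{\mu_t},\qquad x_t=A(t)/\sqrt P, \tag{4}$$

where $e_\mu$ is a coordinate vector. Put $\xi_i=(a_{i,+}-a_{i,-})/2$ and $\Omega=\sum_{i\le n}(a_{i,+}+a_{i,-})/2+\sum_{i>n}a_i$, and define the convex function

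$$\Phi(\theta)=\sum_{i\le n}\log(2\cosh y_i)+\frac{\Omega\cdot\theta}{\sqrt P},\qquad y_i=\frac{\xi_i\cdot\theta}{\sqrt P}. \tag{5}$$

Write $g_\mu=\partial_\mu\Phi$ and

$$H_{\mu\nu}=\partial_\mu\partial_\nu\Phi=\frac1P\sum_{i\le n}\xi_i^\mu\xi_i^\nu\,\mathrm{sech}^2y_i,\qquad c_\mu=H_{\mu\mu},\qquad \bar c=\frac1P\sum_\mu c_\mu .$$

Given $\theta_t=\theta$ and $\mu_t=\mu$, the variable $x_t$ has mean $g_\mu(\theta)$ and variance $c_\mu(\theta)$.

Let $\langle\cdot\rangle$ denote the average under the Gibbs density $\pi\propto e^{-\beta\Phi}$, and choose $\beta$ so that

$$\Gamma(1+\beta)\langle\bar c\rangle=2. \tag{6}$$

Integration by parts gives $\langle g_\mu^2\rangle=\langle c_\mu\rangle/\beta$. Hence (6) is the self-consistency condition $\beta=2P/(\Gamma\sigma^2)$ of [6], with $\sigma^2$ evaluated in the Gibbs state.

**Theorem.** *Fix $0\le k<1$, $0<\alpha<\alpha_c(k)$, $0<\Gamma<\infty$ and a positive integer $T$. With probability tending to one over the tables, (6) has a solution, and all solutions lie in a fixed compact subset of $(0,\infty)$.*

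*Let $\beta$ be any solution. Let $\theta_0$ have a density $q\le e^{o(P)}\pi$, and let $\mu_0$ depend on $\theta_0$ in any way. Play $R=TP$ rounds. Then the following hold for real histories as well as for random ones.*

*(i) If $\pi(B)\le e^{-\varepsilon P}$ for a fixed $\varepsilon>0$, the probability that $\theta_t$ visits $B$ tends to zero.*

*(ii) In probability,*

$$\frac{\sigma^2}{N}-\frac{2\alpha}{\Gamma\beta}\longrightarrow0. \tag{7}$$

*(iii) The empirical distribution of $A(t)/\sigma$ converges in probability to the standard normal law.*

Part (i) is the sense in which the state is stationary. The idea of the proof is as follows. One round is nearly an over-relaxation step [13] for one coordinate, and such a step preserves $\pi$. Real histories choose the next coordinate by looking at the outcome, so they act as a Maxwell demon. However, the demon stores only $m$ bits and rarely returns soon to the same coordinate. We quantify this with an inequality of the Jarzynski–Crooks type with feedback [14], and close the estimate by Gronwall's lemma, as in Yau's relative entropy method [15].

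Below, $b$ and $C$ are positive constants that depend only on $\alpha,k,\Gamma,T$ and may change from line to line. "Whp" means with probability tending to one. We begin with the tables. Let $\Xi$ be the matrix with rows $\xi_i$.

**Lemma 1.** *Whp the following hold.*

*(a) $\|\Xi\|\le C\sqrt P$ and $|\Omega|\le CP$.*

*(b) For every unit vector $v$, at least $bn$ indices satisfy $|\xi_i\cdot v|\ge b$.*

*(c) $\Phi(\theta)\ge b\sqrt P\,|\theta|$ for all $\theta$.*

*(d) $|\sum_i\xi_i^\mu\xi_i^\nu\xi_i^{\mu'}\xi_i^{\nu'}|\le\sqrt P\log P$ whenever $\{\mu,\nu\}$ and $\{\mu',\nu'\}$ are different two-element sets.*

*Proof.* Let $G$ be the $P\times(N+n)$ sign matrix whose columns are all the tables. The standard bound $\|G\|\le C\sqrt P$ gives (a). Hoeffding's inequality and a union bound give (d).

For (b), note that $\alpha_c(k)\le(1-k)\alpha_c(0)$, so $n\ge2P$. By [16], the least singular value of $n'\ge P$ given rows of $\Xi$ is below $u(\sqrt{n'}-\sqrt{P-1})$ with probability at most $(Cu)^{n'-P+1}+e^{-bn'}$. Take $u$ small, and then $n'=\lceil(1-\varepsilon)n\rceil$ with $\varepsilon$ small. A union bound shows that every set of $n'$ rows has least singular value at least $b\sqrt n$. Every such set therefore contains a row with $|\xi_i\cdot v|\ge b$, which proves (b).

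For (c), consider the weight vectors that give weights $(1\pm v_i)/2$ to $a_{i,\pm}$, with $|v_i|\le1-\varepsilon$, and weight one to each reserved table. In suitable orthonormal coordinates they generate the cone

$$\mathcal K=\{(h_0,\dots,h_n):\ |h_i|\le(1-\varepsilon)h_0/\sqrt{2N-n}\ \text{ for } i\ge1\}.$$

Its statistical dimension is $\delta=E\max_{h\in\mathcal K}(2z\cdot h-|h|^2)$, with $z$ a standard normal vector. Choose $h_0=\ell\sqrt{2N-n}/(1-\varepsilon)$, and let $h_i$ be $z_i$ truncated to $[-\ell,\ell]$. This gives

$$\delta\ge n\big[1-E(|z_1|-\ell)_+^2\big]-(2N-n)\ell^2/(1-\varepsilon)^2 .$$

By (3), $\delta\ge(1+\varepsilon)P$ if $\varepsilon$ is small.

Oymak and Tropp [17] proved that the kernel of a random sign matrix whp meets a closed convex cone nontrivially, if the statistical dimension exceeds the number of rows by a fixed fraction of the number of columns. Hence $\Omega+\sum_iv_i\xi_i=0$ for some $|v_i|\le1-\varepsilon$. Then $\Phi\ge\sum_i(|y_i|-v_iy_i)\ge\varepsilon\sum_i|y_i|$, and (b) gives (c). ∎

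Next we show that the Gibbs state is concentrated. For a solution of (6), put $c_*=\langle\bar c\rangle$ and

$$X(\theta)=\max\Big\{\max_\mu(c_\mu-c_*)^2,\ \ \max_\mu\frac{g_\mu^2}{P},\ \ \min\Big[1,\frac{(\Phi-\langle\Phi\rangle)^2}{P^2}\Big]\Big\}.$$

**Lemma 2.** *Whp, (6) has a solution, and all solutions lie in a fixed compact subset of $(0,\infty)$. For each of them, $\langle e^{bPX}\rangle\le e^{o(P)}$.*

*Proof.* If $|\theta|\le M\sqrt P$, Lemma 1(a) shows that all but $bn/2$ of the $|y_i|$ are bounded by a constant depending on $M$. Lemma 1(b) then gives

$$H(\theta)\ge b_M I\qquad\text{for }|\theta|\le M\sqrt P. \tag{8}$$

Integration by parts gives $\langle\bar c\rangle=\beta\langle|\nabla\Phi|^2\rangle/P\le C\beta$ and $\langle\theta\cdot\nabla\Phi\rangle=P/\beta$. By convexity,

$$\theta\cdot\nabla\Phi\ge\Phi(\theta)-\Phi(0)\ge b\sqrt P|\theta|-CP.$$

For $\beta\ge1$ we obtain $\langle|\theta|\rangle\le C\sqrt P$, and so $\langle\bar c\rangle\ge b$ by (8). Thus the left side of (6) is below 2 for small $\beta$ and above 2 for large $\beta$, uniformly in $P$. This proves the first assertion. We now keep $\beta$ in the resulting compact interval.

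We use two inequalities for a density proportional to $e^{-V}$ on $\mathbb R^d$, with $V$ strictly convex. They are $\mathrm{Var}\,F\le\langle\nabla F\cdot(\nabla^2V)^{-1}\nabla F\rangle$ [18] and $\mathrm{Var}\,V\le d$ [19].

Let $F=\sum_if_i\,\mathrm{sech}^2y_i$ with $|f_i|\le1$. The first two derivatives of $\mathrm{sech}^2$ are bounded in modulus by $2\,\mathrm{sech}^2$ and $4\,\mathrm{sech}^2$. For $|\lambda|\le\beta/8$, the Hessian of $V=\beta\Phi-\lambda F$ is therefore at least $\beta H/2$. Also $\nabla F\cdot H^{-1}\nabla F\le4n$. So $\mathrm{Var}\,F\le CP$ under $e^{-V}$. Integrating twice in $\lambda$ gives

$$\log\langle e^{\lambda(F-\langle F\rangle)}\rangle\le C\lambda^2P. \tag{9}$$

The second inequality gives (9) for $F=\Phi$ and $|\lambda|\le\beta/2$. Finally, $\frac{d}{d\lambda}\langle e^{\lambda g_\mu}\rangle=(\lambda/\beta)\langle c_\mu e^{\lambda g_\mu}\rangle$, so $\log\langle e^{\lambda g_\mu}\rangle\le C\lambda^2$ for all $\lambda$.

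Chernoff's bound now gives $\langle e^{bPX}\rangle\le CP$, if $c_*$ is replaced by $\langle c_\mu\rangle$ in $X$. It remains to show that, with $c^\circ=(2P)^{-1}\sum_i\mathrm{sech}^2y_i$,

$$\max_\mu|\langle c_\mu-c^\circ\rangle|\le C\log P/\sqrt P. \tag{10}$$

Fix $\mu$. Let $\langle\cdot\rangle_h$ be the Gibbs average conditioned on $\theta_\mu=h$, and let $e^{-W(h)}$ be the density of $\theta_\mu$. The measure $\langle\cdot\rangle_0$ does not involve the table entries for the history $\mu$. Hoeffding's inequality in those entries gives

$$|W'(0)|=\beta|\langle g_\mu\rangle_0|\le C\log P,\qquad|\langle c_\mu-c^\circ\rangle_0|\le C\log P/\sqrt P,$$

except with probability $Ce^{-b\log^2P}$. The $\beta$-derivatives of these averages are $O(P)$ by [19]. A union bound over $\mu$ and over a grid of mesh $P^{-2}$ makes both estimates uniform in $\mu$ and $\beta$.

By [18],

$$W''(h)=\beta\langle c_\mu\rangle_h-\beta^2\mathrm{Var}_h\,g_\mu\ge\beta\langle1/(H^{-1})_{\mu\mu}\rangle_h\ge0 .$$

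In particular $\mathrm{Var}_h\,g_\mu\le C$. For $|h|\le\sqrt P$, integration by parts in the other coordinates gives $\langle|\theta|\rangle_h\le C\sqrt P$ as above, because $\Phi(he_\mu)\le CP$. So $W''\ge b$ on this interval, by (8). Together with the bound on $W'(0)$, this gives $\langle|\theta_\mu|\rangle\le C\log P$.

Moreover $\mathrm{Var}_h(c_\mu-c^\circ)\le C/P$ by [18], and hence

$$\Big|\frac d{dh}\langle c_\mu-c^\circ\rangle_h\Big|=\big|\langle\partial_\mu(c_\mu-c^\circ)\rangle_h-\beta\,\mathrm{Cov}_h(c_\mu-c^\circ,g_\mu)\big|\le C/\sqrt P .$$

Averaging over $h$ proves (10). ∎

Now let us turn to the score equation. Fix tables that satisfy Lemmas 1 and 2. The number $\kappa=\Gamma c_*=2/(1+\beta)$ stays in a compact subset of $(0,2)$. Write

$$g_t=g_{\mu_t}(\theta_t),\qquad g'_t=g_{\mu_t}(\theta_{t+1}),\qquad c_t=c_{\mu_t}(\theta_t),\qquad \zeta_t=x_t-g_t .$$

By Hoeffding's inequality, $\zeta_t$ has uniformly sub-Gaussian conditional tails. In particular $\max_{t<R}|\zeta_t|\le\log P$ whp. All third partial derivatives of $\Phi$ are $O(P^{-1/2})$. So, with $\Delta\Phi_t=\Phi(\theta_{t+1})-\Phi(\theta_t)$,

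$$\Delta\Phi_t=-\Gamma g_tx_t+\tfrac12\Gamma^2c_tx_t^2+O\Big(\frac{|x_t|^3}{\sqrt P}\Big),\qquad g'_t=g_t-\Gamma c_tx_t+O\Big(\frac{x_t^2}{\sqrt P}\Big). \tag{11}$$

Fix a small constant $\eta>0$. Let $\tau$ be the smaller of $R$ and the first time at which $X(\theta_t)>\eta^2$. For $t<\tau$, the conditional mean of $\Delta\Phi_t$ is at most

$$-\Gamma(1-\kappa/2-C\eta)g_t^2+C\le-bg_t^2+C.$$

We have $\Phi\ge0$. We also have $E\Phi(\theta_0)\le CP$, by Jensen's inequality, (9) and $\langle\Phi\rangle\le\Phi(0)+P/\beta$. Therefore

$$E\sum_{t<\tau}(g_t^2+x_t^2)\le CP. \tag{12}$$

Let $p(x|\theta,\mu)$ be the law of $x_t$. It lives on the lattice $(2\mathbb Z+1)/\sqrt P$. We compare it with a law for undoing one round. Let $\hat c$ be the point of $[c_*-2\eta,c_*+2\eta]$ nearest to $c_\mu(\theta)$, and put $w=(2-\Gamma\hat c)/(\Gamma\beta)$. By (6), $w=c_*$ when $\hat c=c_*$. With $\varphi_w$ the centered normal density of variance $w$, define

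$$r(x|\theta,\mu)=(1-2P^{-1/4})\frac2{\sqrt P}\,\varphi_w\big(x+g_\mu(\theta)\big)+\frac{P^{-1/4}}{N+1}\mathbf 1\{|x|\le N/\sqrt P\}. \tag{13}$$

For large $P$ its sum over the lattice is at most one. Put

$$\rho_t=\beta\Delta\Phi_t+\log\frac{p(x_t|\theta_t,\mu_t)}{r(x_t|\theta_{t+1},\mu_t)} .$$

**Lemma 3.** *Whp, for all $t\le\tau$,*

$$\sum_{j<t}\rho_j\le C\sum_{j<t}X(\theta_j)+o(P).$$

*Proof.* We may assume that all $|\zeta_j|\le\log P$. Consider a round $j<\tau$ and drop its index.

If $|g|>\log^2P$, then (11) and $|g|\le\eta\sqrt P$ give $\Delta\Phi\le-bg^2$. The second term of (13) then gives $\rho\le-b\log^4P+C\log P<0$.

Suppose that $|g|\le\log^2P$. The errors in (11) are then $o(1)$, also after multiplication by any power of $\log P$. We may therefore take $w=(2-\Gamma c)/(\Gamma\beta)$, and we obtain

$$(x+g')^2-\zeta^2=(2-\Gamma c)\,x\,(2g-\Gamma cx)+o(1)=-2\beta w\,\Delta\Phi+o(1). \tag{14}$$

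For a sum of independent Bernoulli variables with variance $v$, the point probabilities differ from the normal density by at most $C/v$ [20]. Hence

$$p\le\frac{2}{\sqrt P}\,\varphi_c(\zeta)\,e^{Y},\qquad Y=\log\Big(1+\frac{C}{\sqrt P\,\varphi_c(\zeta)}\Big).$$

Here $Y=o(1)$ if $|\zeta|\le(\log P)^{1/4}$, and $Y\le C(1+\zeta^2)$ always. So the conditional mean of $Y$ is $o(1)$.

Use the first term of (13). By (14) the energy change cancels. With $\gamma=c/w$ we get

$$\rho\le\tfrac12(\gamma-1)(\zeta^2/c-1)+\tfrac12(\gamma-1-\log\gamma)+Y+o(1).$$

The first term is a martingale difference of bounded variance, and the conditions $j<\tau$ and $|g|\le\log^2P$ are decided before the round. By Doob's inequality its partial sums are $o(P)$ whp. The second term is at most $C(c-c_*)^2\le CX$, because $\gamma=1$ at $c=c_*$. The terms $Y$ sum to $o(P)$ whp by Markov's inequality. ∎

So far the choice of the histories has played no role. For real histories, fix a large integer $J$ and cut time into blocks of $L=Jm$ rounds. The constants $b,C$ will not depend on $J$. Call a block with final state $\theta^+$ *tame* if

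$$\sum_j(x_j^2+g_j^2)\le JL,\qquad\sum_{j<j'}H_{\mu_j\mu_{j'}}(\theta^+)^2\le J^{-4}, \tag{15}$$

where $j$ and $j'$ run over its rounds.

**Lemma 4.** *The expected number of blocks that end by time $\tau$ and are not tame is at most $(C/J+o(1))P/L$. In a tame block,*

$$\sum_j\Big|\log\frac{r(x_j|\theta_{j+1},\mu_j)}{r(x_j|\theta^+,\mu_j)}\Big|\le CL/J+o(1). \tag{16}$$

*Proof.* By (12), the first condition of (15) fails in at most $CP/(JL)$ blocks on average.

For the second condition, group the blocks into stretches of $J^5$ blocks, each of $\Lambda=J^6m$ rounds. Discard the first stretch and the incomplete last one. We claim that, on average, only $o(P/\Lambda)$ of the others contain a repeated history.

Call a round $j<\tau$ *calm* if $|g_j|\le M$. By the central limit theorem, each sign of $x_j$ in a calm round has conditional probability at least some $\varepsilon_M>0$. Suppose that $\mu_t=\mu_{t-d}$ with $d\ge1$. Then $\mathrm{sgn}\,x_j=\mathrm{sgn}\,x_{j-d}$ in each of the $m$ rounds before $t$, and the required sign is known before round $j$. The product

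$$\prod_j\mathbf 1\{\mathrm{sgn}\,x_j=\mathrm{sgn}\,x_{j-d}\}\,(1-\varepsilon_M)^{-\mathbf 1\{j\text{ calm}\}}$$

over these rounds has mean at most one. Thus a repetition within a given stretch, with at least $m/2$ of these rounds calm, has probability at most $\Lambda^2(1-\varepsilon_M)^{m/2}=o(1)$.

For any other repetition, the stretch and its predecessor contain more than $m/2$ rounds that are not calm. By (12), the expected number of such stretches is at most $CP/(M^2m)=CJ^6M^{-2}P/\Lambda$. Letting $m\to\infty$ and then $M\to\infty$ proves the claim.

By (12) again, all but $o(P/\Lambda)$ stretches on average have $\sum_jx_j^2\le P^{1/4}$. Take a stretch with this property and with distinct histories. During it, each entry of $H$ changes by $O(P^{-1/3})$.

Consider the vectors $(\xi_i^\mu\xi_i^\nu)_{i\le n}$ for the pairs of histories in the stretch. By Lemma 1(d), their Gram matrix has norm at most $n+\Lambda^2\sqrt P\log P\le2n$. The entry $PH_{\mu\nu}$ is the inner product of such a vector with $(\mathrm{sech}^2y_i)_{i\le n}$. Hence, at any $\theta$, the sum of $H_{\mu\nu}^2$ over these pairs is at most $2n^2/P^2\le C$. It follows that at most $CJ^4$ of the $J^5$ blocks violate the second condition of (15). This proves the first assertion.

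In a tame block, Taylor's formula gives

$$d_j:=g_{\mu_j}(\theta^+)-g'_j=-\Gamma\sum_{j'>j}H_{\mu_j\mu_{j'}}(\theta^+)\,x_{j'}+O(P^{-1/3}).$$

By (15) and the Cauchy–Schwarz inequality, $\sum_jd_j^2\le CL/J^3+o(1)$. The two values of $w$ in (16) differ by $O(P^{-1/3})$, and the common second term of (13) only reduces the logarithm of the ratio. Also $|g'_j|\le|g_j|+C|x_j|$. So the left side of (16) is at most

$$C\sum_j|d_j|\big(|x_j|+|g_j|+|d_j|\big)+o(1)\le CL/J+o(1).\qquad∎$$

*Proof of the theorem.* We first take real histories. To a block of length $L'\le L$ with final state $\theta^+$, assign the weight

$$\frac1{2P}\Big[\prod_jr(x_j|\theta^+,\mu_j)+2^{-L'}\prod_jr(x_j|\theta_{j+1},\mu_j)\Big]. \tag{17}$$

For fixed $\theta^+$, the sum of (17) over the first history of the block and over all the $x_j$ is at most one. Indeed, in the first product each $\mu_j$ is determined by the first history and the earlier $x$'s, so we sum from the last round to the first. In the second product we fix the $L'$ signs, and thereby all the histories. Then $\theta_{j+1}$ is determined by $\theta^+$ and the later $x$'s, so we sum from the first round to the last.

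Let $Q_t$ be the product of the weights (17) over the blocks of $[0,t)$, the last of which may be short. Summing block by block shows that, for fixed $\theta_t$, the sum of $Q_t$ over $(\mu_0,x_0,\dots,x_{t-1})$ is at most one. Define

$$D_t=\log\frac{q(\theta_0)\prod_{j<t}p(x_j|\theta_j,\mu_j)}{\pi(\theta_t)\,Q_t}.$$

For fixed $(\mu_0,x_0,\dots,x_{t-1})$, the map $\theta_0\mapsto\theta_t$ is a translation. The conditional probability of $\mu_0$ given $\theta_0$ is at most one. A change of variables therefore gives, for every function $F\ge0$, the fluctuation inequality

$$E\big[F(\theta_t)e^{-D_t}\big]\le\langle F\rangle. \tag{18}$$

To bound $D_t$ from above, use the first product of (17) in the tame complete blocks and the second product elsewhere. Besides $\log(q/\pi)(\theta_0)\le o(P)$ and $\sum_j\rho_j$, there are three costs:

- $\log(2P)$ for each block;
- the error (16) for each tame block;
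- at most $L\log2$ for each other block.

The first two total at most $CP/J$. By Lemma 4 and Markov's inequality, the third totals at most $CP/\sqrt J$, except with probability $C/\sqrt J+o(1)$. Outside this exceptional event, Lemma 3 gives whp

$$D_t\le CP/\sqrt J+C\sum_{j<t}X(\theta_j)\qquad\text{for all }t\le\tau. \tag{19}$$

For random histories no blocks are needed. Take $Q_t=P^{-t}\prod_jr(x_j|\theta_{j+1},\mu_j)$, and include the probability of the histories $\mu_1,\dots,\mu_{t-1}$ in the numerator of $D_t$. Then (18) and (19) hold as before.

Apply (18) with $F=e^{bPX}$. By Lemma 2, Markov's inequality and a union bound, whp

$$bPX(\theta_t)\le D_t+P/\sqrt J\qquad\text{for all }t\le R.$$

With (19), Gronwall's lemma gives $X(\theta_t)\le C/\sqrt J$ for all $t\le\tau$. For large $J$ this is below $\eta^2$, so $\tau=R$, and (19) becomes $D_t\le CP/\sqrt J$. Since $J$ is arbitrary,

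$$\max_{t\le R}X(\theta_t)\to0\quad\text{in probability}. \tag{20}$$

Part (i) follows from (18) with $F=\mathbf 1_B$ and $J$ large, since

$$\mathrm{Prob}\{\theta_t\in B,\ D_t\le\varepsilon P/2\}\le e^{-\varepsilon P/2}.$$

For (ii), use (11), (20) and the identity $g_tx_t=x_t^2-g_t\zeta_t-\zeta_t^2$. Uniformly in $t$,

$$\Delta\Phi_t=-\Gamma\big(1-\kappa/2+o(1)\big)x_t^2+\Gamma g_t\zeta_t+\Gamma\zeta_t^2 .$$

Sum over $t<R$. The left side is $o(P)$ by (20). The martingale $\sum_{t<\tau} g_t\zeta_t$ has variance $O(P)$ by (12). Also $\sum_t\zeta_t^2=Rc_*+o(P)$ in probability. Therefore

$$\frac1R\sum_{t<R}x_t^2=\frac{c_*}{1-\kappa/2}+o(1)=\frac2{\Gamma\beta}+o(1),$$

which is (7).

For (iii), let $f$ be a Lipschitz function with $|f|\le1$ and zero standard normal mean, and fix $0<\lambda<1$. Multiply $r(x|\theta,\mu)$ by

$$\exp\{\lambda f(z)-2\lambda^2\},\qquad z=(x+g_\mu(\theta))/\sqrt w.$$

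The sum over the lattice is still at most one for large $P$, because $e^{\lambda f}\le1+\lambda f+\lambda^2$ and $\sum_xrf\to0$ uniformly. The estimate (16) also persists, because the added error is at most $C\sum_j|d_j|+o(1)$.

Thus (18) holds for the new $D_t$, and (19) acquires the extra term $-\lambda\sum_{j<t}f(z_j)+2\lambda^2t$. Here $z_j$ is $z$ evaluated at $(x_j,\theta_{j+1},\mu_j)$. With $F=1$, (18) gives $D_R\ge-P/\sqrt J$ whp. Let $m\to\infty$, then $J\to\infty$, then $\lambda\to0$, and apply the result to $f$ and $-f$. We find that $R^{-1}\sum_jf(z_j)\to0$ in probability.

By (11) and (20),

$$z_j=\frac{(2-\kappa)g_j+(1-\kappa)\zeta_j}{\sqrt{c_*}}+o(1)\big(|x_j|+|g_j|\big).$$

The last term is negligible on average, by (12). Pass to a subsequence along which $\beta$ converges. The conditional characteristic function of $\zeta_j$ tends to that of a centered normal variable of variance $c_*$. The law of large numbers for bounded martingale differences then gives, for every real $u$,

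$$e^{-u^2(1-\kappa)^2/2}\,\frac1R\sum_je^{iu(2-\kappa)g_j/\sqrt{c_*}}\longrightarrow e^{-u^2/2}.$$

So the empirical law of $g_j$ tends to a centered normal law of variance $c_*\kappa/(2-\kappa)=c_*/\beta$. The same martingale argument shows that the empirical law of $x_j=g_j+\zeta_j$ tends to a centered normal law of variance $c_*(1+1/\beta)=2/(\Gamma\beta)$. With (ii), this proves (iii). ∎

The result can be written in terms of the patients' indecision $\chi=n^{-1}\sum_i\langle\mathrm{sech}^2y_i\rangle$, which is a static Gibbs average. By (10), $c_*=(1-k)\chi/(2\alpha)+o(1)$, and so

$$\frac{\sigma^2}N=\frac{(1-k)\chi/2}{1-\Gamma(1-k)\chi/(4\alpha)}+o(1). \tag{21}$$

The numerator is the variance of the patients' independent choices. The denominator describes its amplification by crowding.

Lastly, the scaled utility used in [11] is the size of the minority divided by $(N-1)/2$, that is, $(N-|A|)/(N-1)$. By (ii) and (iii), its time average $\overline U$ satisfies, in probability,

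$$1-\overline U=(2+o(1))\sqrt{\frac{\alpha}{\pi\Gamma\beta N}}, \tag{22}$$

where $\pi$ now denotes the usual constant.

In conclusion, real and random histories give the same global efficiency, attendance distribution and scaled utility in the Gibbs state of the crowded phase. This holds for every finite learning rate and every reserved fraction with $\alpha<\alpha_c(k)$. It confirms the claim of [3,8,9] in this setting, and it reduces the effect of reservations to the static equation (6).

The theorem has two limits. First, it concerns a game started in or near the Gibbs state and followed for any fixed multiple of $2^m$ rounds. We have not proved that zero initial scores lead to this state, or that the solution of (6) is unique. Second, it does not cover the step-function payoff or $\Gamma=\infty$. It therefore does not conflict with [10], and it neither confirms nor refutes the numerical optimum of 20% in [11]. Removing these limits is the natural next problem.
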